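\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Mb}{\overline{M}}
\newcommand{\wh}{\widehat{\omega}}
\newcommand{\Tm}{T_{[\omega_0]}}
\newcommand{\e}{\epsilon}
\newcommand{\Ball}{\mathbb{B}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assumption}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of the cusp flow]{A short construction of the cusp K\"ahler-Ricci flow on the complement of a smooth divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification}. Primary 53E30, 32W20.}

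\begin{abstract}
Let $M$ be the complement of a smooth divisor in a compact K\"ahler manifold. Chau, Li and Shen constructed solutions of the K\"ahler-Ricci flow on $M$ up to a time determined by cohomology, from initial metrics which may be incomplete or have unbounded curvature. We give one short proof of their three theorems. The initial potential is approximated by an explicit one-parameter family, and convergence follows from two a priori estimates which hold down to $t=0$. The construction uses neither regularization of plurisubharmonic functions nor the existence theorems of Lott-Zhang and Chau-Li-Tam. It also corrects and sharpens the constant in the lower bound for the metric, and removes two hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\Mb,\eta)$ be a compact connected K\"ahler manifold of dimension $n$, let $D\neq\emptyset$ be a smooth divisor with defining section $S$ of $\mathcal O_D$, and put $M=\Mb\setminus D$. We study the K\"ahler-Ricci flow
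\begin{equation}\label{krf}
\partial_t\omega(t)=-\Ric(\omega(t)),\qquad \omega(0)=\omega_0=\eta+\ddb\varphi_0
\end{equation}
on $M$. Notation is collected in Definition \ref{notation}.

A metric on $M$ is \emph{cusplike} if, in local coordinates with $D=\{z^1=0\}$, it is uniformly equivalent near $D$ to
\[
\frac{i\,dz^1\wedge d\bar z^1}{|z^1|^2\log^2|z^1|^2}+i\sum_{j=2}^n dz^j\wedge d\bar z^j .
\]
The basic examples are the Carlson-Griffiths metrics $\wh=\eta-\ddb\log\log^2\|S\|_{\hat h}^2$. We fix an arbitrary one. For cusplike initial metrics with superstandard spatial asymptotics, Lott and Zhang \cite{LZ} showed that the maximal time of the bounded curvature solution is
\[
\Tm:=\sup\{T:\ [\eta]+T(c_1(K_{\Mb})+c_1(\mathcal O_D))\text{ is a K\"ahler class}\}.
\]
Chau, Li and Shen \cite{CLS} obtained solutions on $[0,\Tm)$ for much more general initial data. Our purpose is to give a simpler proof of their Theorems 1.1, 1.2 and 1.3, which we state under the same numbers.

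Given a Hermitian metric $h$ on $\mathcal O_D$ and a volume form $\Omega$ on $\Mb$, set
\[
\mu=\frac{\Omega}{\|S\|_h^2\log^2\|S\|_h^2},\qquad
\chi=-\Ric(\mu)=-\Ric(\Omega)+\Theta_h-\ddb\log\log^2\|S\|_h^2
\]
and $\theta_t=\eta+t\chi$. The \emph{potential} of a solution of \eqref{krf} is $\varphi(t)=\varphi_0+\int_0^t\log(\omega(r)^n/\mu)\,dr$. Differentiating in $t$ shows that $\omega(t)=\theta_t+\ddb\varphi(t)$. So $\varphi$ solves the parabolic Monge-Amp\`ere equation
\begin{equation}\label{pma}
\dot\varphi=\log\frac{(\theta_t+\ddb\varphi)^n}{\mu},\qquad \varphi(0)=\varphi_0 .
\end{equation}

In the first theorem $\omega_0$ may be incomplete.

\begin{thm}\label{T1}
Suppose that $\varphi_0\in C^\infty(M)\cap Psh(\Mb,\eta)$ is bounded and that $\omega_0\ge c\eta$ for some $c>0$. Then there is exactly one smooth solution of \eqref{krf} on $M\times[0,\Tm)$ such that
\begin{equation}\label{cusp}
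c_1(t)\wh\le\omega(t)\le c_2(t)\wh,\qquad 0<t<\Tm,
\end{equation}
for some positive functions $c_1,c_2$. For every $h$, $\Omega$ and $T<\Tm$, its potential is bounded on $M\times[0,T]$.
\end{thm}

In the second theorem $\omega_0$ is complete, but its potential and its curvature may be unbounded.

\begin{thm}\label{T2}
Suppose that $\varphi_0\in C^\infty(M)\cap Psh(\Mb,\eta)$ has zero Lelong number and that $\omega_0\ge c\wh$ for some $c>0$. Let $\hat K\ge0$ bound the bisectional curvature of $\wh$ from above. Then there is a smooth solution of \eqref{krf} on $M\times[0,\Tm)$ with
\begin{equation}\label{sharp}
\omega(t)\ge(c-2n\hat Kt)\,\wh
\end{equation}
and with the following properties.
\begin{enumerate}
\item For every $h$ and $\Omega$, the potential is bounded above by a continuous function of $t\in[0,\Tm)$.
\item If $\varphi_0\ge-C\log\log^2\|S\|_h^2$ for some $C>0$ and $h$, then for each $T<\Tm$ there are $C'$ and $h'$ with $-C'\log\log^2\|S\|_{h'}^2\le\varphi\le C'$ on $M\times[0,T]$.
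\end{enumerate}
\end{thm}

\begin{rem}
In \cite{CLS}, part (2) also assumes that $\omega_0$ is cusplike, and the lower bound is stated as
\begin{equation}\label{printed}
\omega(t)\ge\Big(\frac1n-\frac{4\hat Kt}{c}\Big)\wh\qquad\text{for } t\le\frac{c}{4n\hat K}.
\end{equation}
A factor $c$ is missing on the right. Indeed, for $0<c<1/n$ the metric $\omega_0=(1-c)\eta+c\wh$ satisfies the hypotheses but violates \eqref{printed} at $t=0$. With that factor restored, \eqref{printed} follows from \eqref{sharp}. We also obtain \eqref{printed} as it stands whenever it holds at $t=0$. In that case the theorem applies with $c'=\max(c,1/n)$, and $c'(1-2n\hat Kt/c')\ge\frac1n(1-4n\hat Kt/c)$ on the stated interval.
\end{rem}

The third theorem concerns initial metrics asymptotic to $\wh$.

\begin{thm}\label{T3}
Let $\omega_0=\wh+\ddb u$ be a K\"ahler metric of bounded curvature on $M$, where $u\in C^\infty(M)$. Suppose that $u/\log\log^2\|S\|_{\hat h}^2\to0$ and $|\omega_0-\wh|_{\wh}\to0$ at $D$. Then \eqref{krf} has a unique maximal bounded curvature solution, and its interval of existence is $[0,\Tm)$.
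\end{thm}

\begin{rem}
The statement in \cite{CLS} has a further hypothesis on $|du|_{\wh}$, which we do not need.
\end{rem}

In \cite{CLS}, Theorem \ref{T1} is proved by two successive limits, and Theorem \ref{T2} by a two-parameter approximation with its own series of estimates. Both proofs use a refinement of the regularization theorem of \cite{BK}, take their approximate flows from \cite{LZ}, and treat $t=0$ separately by means of \cite{CLT}. Theorem \ref{T3} is deduced from \cite{LZ} and the existence time estimate of \cite{CLT2}.

Here the approximation is the single formula \eqref{approx}, and the same two estimates serve for all three theorems. Lemma \ref{upper} bounds the volume form from above by means of a barrier on a coordinate ball. Lemma \ref{lower} bounds the metric from below, and needs no previous bound on $\varphi$ or $\dot\varphi$. Together they give the long time existence of the approximate flows, their convergence up to and including $t=0$, and the bounds \eqref{cusp}. The construction quotes only the bounded geometry of $\wh$, short time existence and uniqueness, and interior derivative estimates, all of which underlie \cite{CLS} as well. Two further results are quoted once each. Chen's scalar curvature bound lets us prove uniqueness in the whole class \eqref{cusp}, whereas \cite[Proposition 3.1]{CLS} assumes bounded potentials. A theorem of Demailly shows that the solution in Theorem \ref{T3} does not continue past $\Tm$.

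Among later works, Chau, Ge, Li and Shen \cite{CGLS} treat log canonical singularities, again starting from \cite{LZ}. Huang, Lee and Tam \cite{HLT} construct instantaneously complete flows on general noncompact manifolds, and Huang and Peng \cite{HP} prove a strong uniqueness theorem for such flows. With $\wh$ as reference metric both assume $\omega_0\le C\wh$, which may fail in Theorems \ref{T1} and \ref{T2}. Di Nezza, Guedj and Lu \cite{DGL} show that cusps form from initial currents with divisorial singularities.

The simplification lies in the choice of approximation and the arrangement of the estimates; the individual devices are known. The weight $\log\|S\|^2$ goes back to Tsuji \cite{Ts}. The test function in Lemma \ref{lower} is a variant of those in \cite{ST} and \cite[Lemma 3.3 and \S4.2]{CLS}, and two time weights are treated together in \cite[\S2]{HLT}. Lemma \ref{upper}(3) is the argument of \cite[Proposition 3.1]{GZ}, also used in \cite{CLS}. The barrier in Lemma \ref{upper} is a parabolic form of Ahlfors' proof of the Schwarz lemma; compare the hyperbolic barriers of \cite{GT}. Upper bounds for the potential of an arbitrary solution, and the use of Chen's estimate for uniqueness, appear in \cite{HP}. The convex combination in Proposition \ref{unique} is a standard comparison argument, as in \cite[\S1.3]{DGL}.

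\section{Preliminaries}

\begin{defn}\label{notation}
Hermitian metrics $h$ on $\mathcal O_D$ are scaled so that $\|S\|_h<1$, which is needed for \eqref{pma} to make sense. We write
\[
s_h=-\log\|S\|_h^2,\qquad \ell_h=\log s_h^2,\qquad \hat s=s_{\hat h},\qquad \hat\ell=\ell_{\hat h}.
\]
The curvature form $\Theta_h$ is smooth on $\Mb$ and equals $\ddb s_h$ on $M$. Chern classes are normalized by $c_1(\mathcal O_D)=[\Theta_h]$ and $c_1(K_{\Mb})=-[\Ric(\Omega)]$.

$Psh(\Mb,\eta)$ is the set of $\eta$-plurisubharmonic functions on $\Mb$. These are bounded above. As in \cite[Definition 2.2]{CLS}, a function $\varphi_0\in C^\infty(M)\cap Psh(\Mb,\eta)$ has \emph{zero Lelong number} if $\varphi_0/s_h\to0$ at $D$.

As in \cite{CLT}, the bisectional curvature bound means $\widehat R(X,\bar X,Y,\bar Y)\le\hat K(|X|^2|Y|^2+|\langle X,\bar Y\rangle|^2)$. We put $K=2\hat K$ and use only that $\widehat R(X,\bar X,Y,\bar Y)\le K|X|^2|Y|^2$.

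$\Ball$ is the open unit ball of $\mathbb C^n$, and $\omega_e=\ddb|z|^2$.
\end{defn}

\subsection{Carlson-Griffiths forms}\label{CG}
For every $h$ we have
\begin{equation}\label{ddbl}
-\ddb\ell_h=-\frac{2\Theta_h}{s_h}+\frac{2i\partial s_h\wedge\bar\partial s_h}{s_h^2}.
\end{equation}
The functions $s_h$ and $\ell_h$ are bounded below and tend to $+\infty$ at $D$, and a change of $h$ alters them by bounded functions. The following facts are standard \cite{CG,Ko}.
\begin{enumerate}
\item $\wh$ is complete, cusplike, and uniformly equivalent to $\eta+s_h^{-2}i\partial s_h\wedge\bar\partial s_h$. In particular $C^{-1}\eta\le\wh\le Ce^{s_h}\eta$ and $|\ddb\ell_h|_{\wh}\le C$.
\item $C^{-1}\wh^n\le\mu\le C\wh^n$. So a change of $h$ and $\Omega$ alters the potential $\varphi(t)$ by $t$ times a fixed bounded function.
\item (Quasi-coordinates.) For each $x\in M$ there is a holomorphic immersion $\xi_x$ of a neighborhood of $\overline\Ball$ into $M$ with $\xi_x(0)=x$ and $C^{-1}\omega_e\le\xi_x^*\wh\le C\omega_e$ on $\overline\Ball$, where $C$ is independent of $x$.
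\item For every $a>0$, the form $\eta-a\,\ddb\hat\ell$ is, near $D$, a cusplike metric of bounded curvature.
\end{enumerate}

\subsection{Approximation of the initial potential}
Fix a smooth convex function $g$ on $\mathbb R$ with $g(r)=|r|$ for $|r|\ge1$. Let $m(x,y)=\frac12(x+y+g(x-y))$ be the usual regularized maximum. Then $\max\le m\le\max+1$, and $m(x,y)=\max(x,y)$ if $|x-y|\ge1$. Since $|g'|\le1$ and $g''\ge0$, smooth functions $u,v$ satisfy
\begin{equation}\label{regmax}
\ddb\, m(u,v)\ge p\,\ddb u+(1-p)\,\ddb v,\qquad p=\tfrac12\big(1+g'(u-v)\big)\in[0,1].
\end{equation}

Put $b=0$ in the setting of Theorem \ref{T1} and $b=c$ in that of Theorem \ref{T2}. In both cases the hypothesis on $\omega_0$ reads
\[
\omega_0\ge\sigma:=c\eta-b\,\ddb\hat\ell .
\]
For small $\e>0$ define
\begin{equation}\label{approx}
\varphi_{0,\e}=m\big(\varphi_0-\e\hat s,\ -(b+\e)\hat\ell-\e^{-1}\big),\qquad \omega_{0,\e}=\eta+\ddb\varphi_{0,\e}.
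\end{equation}

\begin{lem}\label{applem}
We have $c\le1$. For all small $\e$, with $C$ independent of $\e$:
\begin{enumerate}
\item $\varphi_0-\e\hat s\le\varphi_{0,\e}\le C$, and $\varphi_{0,\e}\to\varphi_0$ in $C^\infty_{loc}(M)$ as $\e\to0$;
\item $\omega_{0,\e}\ge(1-C\e)\sigma$;
\item $\varphi_{0,\e}+(b+\e)\hat\ell$ is constant near $D$, so that $\omega_{0,\e}$ is cusplike with bounded curvature.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\varphi_0+b\hat\ell-\e\hat s$ tends to $-\infty$ at $D$. At its maximum, $0\le\omega_0-\sigma\le(1-c)\eta+\e\Theta_{\hat h}$. Letting $\e\to0$ gives $c\le1$.

Applying $\eta+\ddb$ to the two entries in \eqref{approx} gives $\omega_0-\e\Theta_{\hat h}$ and $\sigma+(1-c)\eta+\e(\wh-\eta)$. Both are at least $\sigma-C\e\eta$, and $\eta\le C\sigma$. So (2) follows from \eqref{regmax}.

Both entries are bounded above independently of $\e$. On a given compact set the first exceeds the second by more than $1$ once $\e$ is small, which gives (1). For fixed $\e$ the second exceeds the first by more than $1$ near $D$, because $\hat\ell=o(\hat s)$. This gives (3).
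\end{proof}

\subsection{Standard results on the flow}
We quote the following.

\begin{enumerate}
\item[(A)] (Shi \cite{Shi}, Chen-Zhu \cite{CZ}.) From a complete K\"ahler metric of bounded curvature there is a unique maximal solution of the K\"ahler-Ricci flow whose curvature is bounded on compact time intervals. If its existence time $T^*>0$ is finite, its curvature is unbounded on $M\times[0,T^*)$.
\item[(B)] (Interior estimates, \cite[Corollary 1.2]{SW}; see also \cite[Theorem 2.2]{CLT}.) Let $\omega(t)$ be a K\"ahler-Ricci flow on $\overline\Ball\times[0,T']$, where $T'\le T$, with $N^{-1}\omega_e\le\omega(t)\le N\omega_e$. Then each derivative of $\omega$ is bounded on $\frac12\Ball\times[\delta,T']$ in terms of $N$, $T$ and $\delta>0$. One may take $\delta=0$ if the bound may also depend on bounds for the derivatives of $\omega(0)$.
\item[(C)] (Chen \cite[Corollary 2.3(i)]{Ch}.) If a smooth K\"ahler-Ricci flow on $M\times(0,T]$ is complete at each time, then $\tr_\omega\Ric(\omega)\ge-n/t$.
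\end{enumerate}

Along a solution, write $\Delta=\tr_\omega\ddb$ and $\Box=\partial_t-\Delta$. For continuous $H$, an inequality $\Box H\le G$ is meant in the barrier sense: near each point with $t>0$ there is a smooth $f\le H$ such that $f=H$ and $\Box f\le G$ at that point. We call a solution on $M\times[0,T']$ \emph{uniformly cusplike} if $N^{-1}\wh\le\omega(t)\le N\wh$ there for some $N$.

\begin{lem}\label{mp}
Let $\omega(t)$ be uniformly cusplike on $M\times[0,T']$, and let $H$ be continuous and bounded above. If $\Box H\le G(t)$, where $G$ is continuous and integrable on $(0,T']$, then $H\le\sup_MH(\cdot,0)+\int_0^tG$.
\end{lem}

\begin{proof}
Take $L>\sup|\Delta\hat\ell|$ and $\delta>0$. The function $F=H-\int_0^tG-\delta(\hat\ell+Lt)$ attains its maximum. Since $\Box F<0$, it does so at $t=0$. Now let $\delta\to0$.
\end{proof}

We measure the metric from below by the continuous function
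\[
\lambda=\max_{X\ne0}\frac{|X|^2_{\wh}}{|X|^2_\omega},\qquad\text{for which}\qquad \lambda\le\tr_\omega\wh\le n\lambda .
\]
The eigenvalues of $\omega$ relative to $\wh$ are at least $1/\lambda$. By \S\ref{CG}(2), their product is comparable to $e^{\dot\varphi}$. Hence
\begin{equation}\label{eigen}
\dot\varphi\ge-n\log\lambda-C,\qquad \lambda^{-1}\wh\le\omega\le Ce^{\dot\varphi}\lambda^{n-1}\wh .
\end{equation}
The next lemma is the parabolic Schwarz lemma of \cite{ST0}, with the trace replaced by the largest eigenvalue as in \cite{Ni}.

\begin{lem}\label{schwarz}
Every solution of \eqref{krf} satisfies $\Box\log\lambda\le K\tr_\omega\wh$.
\end{lem}

\begin{proof}
Given $(x_0,t_0)$, choose a local holomorphic vector field $V$ which realizes $\lambda$ there and satisfies $\nabla V(x_0)=0$ for the connection of $\omega(t_0)$. Then $f=\log|V|^2_{\wh}-\log|V|^2_\omega$ touches $\log\lambda$ from below at $(x_0,t_0)$. For any K\"ahler metric,
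\[
(\partial\bar\partial\log|V|^2)(Y,\bar Y)\ge-R(Y,\bar Y,V,\bar V)/|V|^2,
\]
with equality where $\nabla V=0$. For $\wh$ this gives $\Box\log|V|_{\wh}^2\le K\tr_\omega\wh$. For $\omega(t_0)$ it gives $\Delta\log|V|^2_\omega=-\Ric(V,\bar V)/|V|_\omega^2=\partial_t\log|V|_\omega^2$ at $(x_0,t_0)$. So $\Box f\le K\tr_\omega\wh$ there.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The results of \S\ref{est} and \S\ref{appsol} will be used for all three theorems. We first adapt $h$ and $\Omega$ to a given time interval. By \S\ref{CG}(2), this choice does not affect the assertions about potentials.

\begin{ass}\label{A}
Fix $0<T<\Tm$ and $B\ge2$. We choose $\Omega$, a constant multiple $h$ of $\hat h$, and $\beta,\kappa>0$, so that $s:=s_h\ge\hat s$, $\ell:=\ell_h\ge1$, and
\begin{equation}\label{pos}
\theta_t-\ddb(a\ell+\e s)\ge\kappa(t+a)\wh
\end{equation}
for all $t\in[0,T]$, $a\in[0,B]$ and $\e\in[0,\beta]$.
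\end{ass}

To see that this is possible, write $\Theta=\Theta_{\hat h}=\Theta_h$. By the $\partial\bar\partial$-lemma there is $\Omega$ with $\eta+t(\Theta-\Ric(\Omega))>0$ on $\Mb$ for $t=T$, and hence for all $t\in[0,T]$. By \eqref{ddbl}, the left side of \eqref{pos} is
\[
\Big[\eta+t(\Theta-\Ric(\Omega))-\Big(\e+\frac{2(t+a)}{s}\Big)\Theta\Big]+2(t+a)\frac{i\partial s\wedge\bar\partial s}{s^2}.
\]
Scale $h$ so that $\inf s$ is large, and take $\beta$ small. The bracket is then at least a fixed positive multiple of $\eta$, and \eqref{pos} follows from \S\ref{CG}(1).

\subsection{A priori estimates}\label{est}
In this subsection $\omega(t)$ is a smooth solution of \eqref{krf} on $M\times[0,T']$, where $T'\le T$, with an arbitrary initial potential $\varphi_0\in C^\infty(M)$. Constants depend only on $\eta$, $\wh$, the choices in Assumption \ref{A}, and the quantities indicated. In particular they do not depend on $T'$ or on the constant $N$ of a uniformly cusplike solution. For such a solution $\dot\varphi$, $\varphi-\varphi_0$ and $\log\lambda$ are bounded.

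By \eqref{pma}, for every $\rho\in C^\infty(M)$,
\begin{equation}\label{evol}
\Box\dot\varphi=\tr_\omega\chi,\qquad \Box(\varphi-\rho)=\dot\varphi-n+\tr_\omega(\theta_t+\ddb\rho).
\end{equation}

\begin{lem}\label{upper}
The following hold on $M\times[0,T']$.
\begin{enumerate}
\item If $\varphi_0$ is bounded above, then $\varphi\le\sup_M\varphi_0+Ct$.
\item If $\omega_0\le\Lambda\wh$ on $\xi_x(\overline\Ball)$, then $\varphi(x,t)\le\varphi_0(x)+C_\Lambda t$.
\item If the solution is uniformly cusplike, then $t\dot\varphi\le\varphi-\varphi_0+nt$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ be the constant $\sup\varphi_0$ in (1) and the function $\varphi_0$ in (2), and pull everything back by $\xi_x$. On $\overline\Ball$ we then have $\theta_t+\ddb\psi\le C\omega_e$ and $\mu\ge C^{-1}\omega_e^n$, where $C$ depends on $\Lambda$ in case (2). The function $v=-(n+1)\log(1-|z|^2)\ge0$ satisfies
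\[
\ddb v\ge\omega_e,\qquad (\ddb v)^n=(n+1)^ne^v\omega_e^n .
\]
Let $L>0$, and suppose that $F=\varphi-\psi-t(v+L)$ has positive supremum on $\Ball\times[0,T']$. The function $\varphi-\psi$ is continuous on $\overline\Ball\times[0,T']$ and nonpositive at $t=0$. So a maximizing sequence stays away from $t=0$, and therefore also from $\partial\Ball$. At the resulting maximum,
\[
\omega\le\theta_t+\ddb\psi+t\,\ddb v\le C\,\ddb v .
\]
Thus $\dot\varphi\le v+C$ and $0\le\partial_tF\le C-L$ there, with $C$ independent of $L$. For $L=C+1$ we conclude that $F\le0$. Evaluating at $z=0$ gives (1) and (2).

For (3), the function $H=t\dot\varphi-(\varphi-\varphi_0)-nt$ is bounded and vanishes at $t=0$. By \eqref{evol}, $\Box H=-\tr_\omega\omega_0\le0$. Apply Lemma \ref{mp}.
\end{proof}

\begin{lem}\label{lower}
Let the solution be uniformly cusplike, and let either $\tau(t)\equiv1$ or $\tau(t)=t$. Suppose that $\rho\in C^\infty(M)$ and $\gamma>0$ satisfy
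\[
\rho\le\varphi_0,\qquad \theta_t+\ddb\rho\ge\gamma\tau\wh\quad\text{for } t\in[0,T].
\]
If $\tau\equiv1$, suppose also that $\log\lambda(\cdot,0)\le A_0(\varphi_0-\rho)$; if $\tau=t$, put $A_0=0$. Then
\[
\varphi\ge\rho-C,\qquad \tau\log\lambda\le A(\varphi-\rho)+C,
\]
with $A,C>0$ depending on $\gamma$ and $A_0$ but not otherwise on $\rho$.
\end{lem}

\begin{proof}
Put $w=\varphi-\rho$ and $P=\tau\tr_\omega\wh$, so that $\log\lambda\le\log P-\log\tau$ for $t>0$. By \eqref{evol} and \eqref{eigen},
\[
\Box w\ge\gamma P-n\log P+n\log\tau-C\ge\tfrac{\gamma}{2}P+n\log\tau-C .
\]
By Lemma \ref{schwarz}, for either choice of $\tau$,
\[
\Box(\tau\log\lambda)\le KP+\tau'\log\lambda\le(K+1)P-\log\tau .
\]
Take $A=\max\{A_0,2(K+1)/\gamma\}$. Each of the functions $H=-w$ and $H=\tau\log\lambda-Aw$ then satisfies $\Box H\le C(1+|\log\tau|)$ and is nonpositive at $t=0$. Each is bounded above, since $w\ge\varphi-\varphi_0$. As $\log\tau$ is integrable, Lemma \ref{mp} gives $H\le C$.
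\end{proof}

\subsection{Approximate solutions and their convergence}\label{appsol}
The two lemmas first give the form of \cite[Theorem 4.1]{LZ} that we need.

\begin{prop}\label{long}
Let $\omega_0=\eta+\ddb\varphi_0$ be any cusplike metric of bounded curvature. Suppose there are $\rho\in C^\infty(M)$ and $\gamma>0$ such that $\varphi_0-\rho$ is bounded and $\theta_t+\ddb\rho\ge\gamma\wh$ for $t\in[0,T]$. Then the solution in {\rm(A)} has $T^*>T$ and is uniformly cusplike on $M\times[0,T]$.
\end{prop}

\begin{proof}
For $T'<T^*$ the Ricci curvature is bounded on $M\times[0,T']$, so the solution is uniformly cusplike there. Suppose that $T^*\le T$. After adding a constant to $\rho$ we have $1\le\varphi_0-\rho\le C$. Lemma \ref{upper}(2),(3) give $\varphi\le\varphi_0+Ct$ and $\dot\varphi\le C$ on $M\times[0,T^*)$. Lemma \ref{lower} with $\tau\equiv1$ then gives $\lambda\le C$. By \eqref{eigen}, $C^{-1}\wh\le\omega\le C\wh$ on $M\times[0,T^*)$. Applying (B) in the charts $\xi_x$ bounds the curvature on $M\times[T^*/2,T^*)$, contrary to (A).
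\end{proof}

Now let $\varphi_0$ be as in Theorem \ref{T1} or Theorem \ref{T2}. In both cases it has zero Lelong number. Let $\omega_\e(t)$ be the solution given by (A) with initial metric $\omega_{0,\e}$; it does not depend on the choices in Assumption \ref{A}. By Lemma \ref{applem}(3) and \eqref{pos}, Proposition \ref{long} applies with $\rho=-(b+\e)\ell$. Since $T$ is arbitrary, $\omega_\e(t)$ exists on $[0,\Tm)$ and is uniformly cusplike on compact time intervals. Denote its potential, with initial value $\varphi_{0,\e}$, by $\varphi_\e$, and define $\lambda_\e$ accordingly.

\begin{prop}\label{conv}
Along a sequence $\e\to0$, the flows $\omega_\e$ converge in $C^\infty_{loc}(M\times[0,\Tm))$ to a solution $\omega$ of \eqref{krf}. Their potentials converge in the same sense to its potential $\varphi$.
\end{prop}

\begin{proof}
Choose $C_0$ with $\varphi_0\ge-\beta s/4-C_0$, and put $\rho=-\ell-\beta s-C_0$. Then $\theta_t+\ddb\rho\ge\kappa\wh$ by \eqref{pos}. For small $\e\le\beta/4$, Lemma \ref{applem} and \S\ref{CG}(1) give
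\[
\varphi_{0,\e}-\rho\ge\beta s/2,\qquad \log\lambda_\e(\cdot,0)\le s+C .
\]
As $s\ge1$, Lemma \ref{lower} applies with $\tau\equiv1$ and with $A_0$ independent of $\e$. Also $\varphi_\e\le C$ by Lemma \ref{upper}(1). Hence $\log\lambda_\e\le Cs$ on $M\times[0,T]$.

If $x$ ranges over a compact set $E\subset M$, the sets $\xi_x(\overline\Ball)$ lie in a fixed compact set, because $\wh$ is complete. On that set the metrics $\omega_{0,\e}$ are uniformly bounded. So Lemma \ref{upper}(2),(3) give $\dot\varphi_\e\le C_E$ on $E\times[0,T]$. By \eqref{eigen},
\[
C_E^{-1}\wh\le\omega_\e(t)\le C_E\,\wh\quad\text{on } E\times[0,T]
\]
for all small $\e$. Since $\omega_{0,\e}\to\omega_0$ in $C^\infty_{loc}(M)$, (B) bounds all derivatives of $\omega_\e$ on compact subsets of $M\times[0,T]$. The Arzel\`a-Ascoli theorem and a diagonal argument with $T\uparrow\Tm$ give the limit. The potentials converge by their definition.
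\end{proof}

\subsection{Completion of the proof of Theorem \ref{T1}}
Let $\varphi_0$ be bounded. By Lemma \ref{applem}(1) and \eqref{pos}, Lemma \ref{lower} applies to $\omega_\e$ with
\[
\tau=t,\qquad \rho=\inf\varphi_0-\e s,\qquad\gamma=\kappa .
\]
Let $\e\to0$ in its conclusions and in Lemma \ref{upper}(1),(3). On $M\times[0,T]$ we obtain
\[
|\varphi|\le C,\qquad t\log\lambda\le C,\qquad t\dot\varphi\le C .
\]
By \eqref{eigen}, $e^{-C/t}\wh\le\omega(t)\le e^{C/t}\wh$ for $0<t\le T$. It remains to prove uniqueness.

\begin{prop}\label{unique}
If $\varphi_0$ is bounded, any two smooth solutions $\omega_1,\omega_2$ of \eqref{krf} on $M\times[0,\Tm)$ which satisfy \eqref{cusp} coincide.
\end{prop}

\begin{proof}
We first show that their potentials $\varphi_1,\varphi_2$ are bounded on $M\times[0,T]$. The upper bound is Lemma \ref{upper}(1), which holds for every smooth solution. By (C), $\ddot\varphi_j=-\tr_{\omega_j}\Ric(\omega_j)\le n/t$, so
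\[
\dot\varphi_j(t)\ge\dot\varphi_j(T)-n\log(T/t).
\]
Here $\dot\varphi_j(T)$ is bounded below by \eqref{cusp}. Integrating in $t$ gives the lower bound.

For $\delta\in(0,1)$ and $L>0$, the function $F=(1-\delta)\varphi_1-\varphi_2-\delta(\ell+Lt)$ therefore attains its maximum on $M\times[0,T]$. If it does so at a positive time, then at that point
\[
\omega_2\ge(1-\delta)\omega_1+\delta(\theta_t-\ddb\ell)\ge(1-\delta)\omega_1+\delta\kappa\wh .
\]
Concavity of $\log\det$ gives $\dot\varphi_2\ge(1-\delta)\dot\varphi_1-\delta C$, with $C$ independent of $\delta$ and $L$. Hence $0\le\partial_tF\le\delta(C-L)$, which is false for $L=C+1$. So $F\le\sup_MF(\cdot,0)\le\delta\sup|\varphi_0|$. Letting $\delta\to0$ gives $\varphi_1\le\varphi_2$, and equality follows by symmetry.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $\omega(t)$ be the solution from Proposition \ref{conv}, with $b=c$.

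It suffices to prove \eqref{sharp} on $[0,T]$ when $nKT<c$, since its right side is nonpositive for $nKt\ge c$. By Lemma \ref{applem}(2), $\omega_{0,\e}\ge c_\e\wh$ with $c_\e\to c$. For small $\e$ the function $y=c_\e-nKt$ is positive on $[0,T]$. Then $H=\log(y\lambda_\e)$ is bounded and is nonpositive at $t=0$. Lemma \ref{schwarz} gives
\[
\Box H\le nK\lambda_\e-\frac{nK}{y}=\frac{nK}{y}(e^H-1).
\]
Where $H>0$, the right side is at most $LH$ for some constant $L=L(\e)$. Thus $\Box(e^{-Lt}\max(H,0))\le0$, with the zero function serving as barrier where $H\le0$. Lemma \ref{mp} gives $H\le0$, that is, $\omega_\e(t)\ge(c_\e-nKt)\wh$. Letting $\e\to0$ proves \eqref{sharp}, as $K=2\hat K$.

By Lemma \ref{upper}(1) and \S\ref{CG}(2), for any $h$ and $\Omega$ the function $\sup_M\varphi(t)$ is bounded above on compact subintervals of $[0,\Tm)$. It is therefore dominated by a continuous function, which proves (1).

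For (2), take $B$ in Assumption \ref{A} at least as large as the constant in the hypothesis. Then $\varphi_0\ge-B\ell-C_0$ for some $C_0$. By \eqref{pos}, Lemma \ref{lower} applies to $\omega_\e$ with
\[
\tau=t,\qquad\rho=-B\ell-\e s-C_0,\qquad\gamma=\kappa .
\]
In the limit, $\varphi\ge-B\ell-C\ge-C'\ell$ on $M\times[0,T]$, because $\ell\ge1$. Together with (1), this proves (2), where $h'$ is the metric chosen in Assumption \ref{A}. \qed

\section{Proof of Theorem \ref{T3}}

Here $\varphi_0=u-\hat\ell$. The metric $\omega_0$ is cusplike, hence complete, so (A) gives a unique maximal bounded curvature solution on some interval $[0,T^*)$. We must show that $T^*=\Tm$.

Fix $T<\Tm$ and make the choices in Assumption \ref{A}. Choose a compact set $E\subset M$ outside which $\ddb u\ge-\frac\kappa2\wh$. Choose $\delta>0$ with $-\delta\,\ddb\ell\ge-\frac\kappa2\wh$ on $M$, and then $L$ with $L-\delta\ell>u+1$ on $E$. The function
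\[
\tilde u=m(u,L-\delta\ell)
\]
equals $L-\delta\ell$ near $E$. It equals $u$ near $D$, because $u=o(\ell)$. By \eqref{regmax}, $\ddb\tilde u\ge-\frac\kappa2\wh$ on all of $M$. Put $\rho=\tilde u-\ell$. Then $\varphi_0-\rho$ is bounded, and $\theta_t+\ddb\rho\ge\frac\kappa2\wh$ by \eqref{pos}. Proposition \ref{long} gives $T^*>T$. Hence $T^*\ge\Tm$.

For the reverse inequality we use Demailly's theorem that a closed positive $(1,1)$-current on a compact K\"ahler manifold whose Lelong numbers all vanish has nef class \cite[Corollary 6.4]{De}. Let $t<T^*$, and put
\[
\alpha=\eta+t(\Theta-\Ric(\Omega)),\qquad\psi=\varphi(t)-t\ell .
\]
The solution is uniformly cusplike on $M\times[0,t]$. Therefore $\psi=-(1+t)\ell+o(\ell)$ at $D$, and $\alpha+\ddb\psi=\omega(t)\ge\delta'\eta$ on $M$ for some $\delta'>0$. Being bounded above, $\psi$ extends to an $(\alpha-\delta'\eta)$-plurisubharmonic function on $\Mb$. Its Lelong numbers vanish, since it is smooth on $M$ and is $o(|\log|z^1||)$ along discs transverse to $D=\{z^1=0\}$. So $[\alpha]-\delta'[\eta]$ is nef, and $[\alpha]$ is a K\"ahler class. Thus $t\le\Tm$, and $T^*\le\Tm$. \qed

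\end{document}
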